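\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theo}[propo]{Theorem}

\newcommand{\ch}{\mathop{\rm ch}\nolimits}
\newcommand{\Hom}{\mathop{\rm Hom}\nolimits}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\GC}{{\mathbf G}}
\newcommand{\HC}{{\mathbf H}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\ld}{,\ldots ,}
\newcommand{\med}{\medskip}

\begin{document}

\title[Dimensions of projective indecomposable modules]{Dimensions of projective indecomposable modules for linear and unitary groups of large rank in defining characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
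Let $G=SL(n,q)$ or $SU(n,q)$, where $q$ is a power of an arbitrary prime $p$. We obtain dimension formulas for two families of $p$-modular projective indecomposable modules of $G$, with $n$ unbounded. The first family consists of a positive proportion of the weights at any fixed distance less than $q-1$ from the Steinberg weight. Here the dimension is $|G|_p$ times an explicit product of binomial coefficients, up to a factor bounded independently of $n$ and $q$. The second family consists of weights for which Ballard's lower bound is vacuous. Here, in a suitable range of the parameters, the dimension is $|G|_p\,q^{(1+o(1))b}$, where $b$ is the dimension of a Springer fibre. Similar formulas follow for Frobenius kernels and for tilting modules.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite Chevalley group in characteristic $p$, and let $F$ be an algebraically closed field of the same characteristic. If $\Phi$ is a projective indecomposable $FG$-module (a PIM for short) then $c_\Phi=\dim\Phi/|G|_p$ is an integer. To find these integers is a central problem of the modular representation theory of $G$, see \cite{Hub}.

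Closed formulas are available for some groups of small rank. In arbitrary rank the simple characters, and hence the numbers $c_\Phi$, can in principle be computed from $p$-Kazhdan--Lusztig polynomials \cite{RW}. However, this algorithm does not indicate the size of the answer. Sobaje \cite[\S 1.3]{So2} sets the goal of finding analogues of Weyl's dimension formula for the closely related tilting modules.

The general estimates are as follows. Ballard \cite{Ba} bounds $c_\Phi$ from below by the size of the Weyl group orbit of a character of a maximally split torus. Malle and Weigel \cite{MW} decide when $c_\Phi=1$ for the projective cover of the trivial module. Zalesski \cite{Z} does this for all PIM's and extends Ballard's bound to twisted groups. For $SL(n,q)$ with $n>4$ he proves that $c_\Phi\geq n-1$ unless $\Phi$ is the Steinberg module. Upper bounds for Cartan invariants, in terms of the root system and of the degree of the ground field over $F_p$, are given in \cite{BNP}.

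We determine the actual size of $c_\Phi$ for two families of PIM's, in the situation where the rank is large compared with $p$. Throughout the paper $G=SL(n,q)$ or $SU(n,q)$, where $q=p^f$.

It is convenient to measure highest weights from the Steinberg weight. Let $\mu=(\mu_1\ld\mu_n)\in\ZZ^n$ with $0\leq\mu_i-\mu_{i+1}<q$. We denote by $\Phi_\mu$ the PIM whose socle has highest weight
$$\sum_{i=1}^{n-1}(q-1-\mu_i+\mu_{i+1})\,\om_{n-i}.$$
The number $D=\mu_1-\mu_n$ is called the {\it width} of $\mu$; it is zero exactly for the Steinberg module. Let $N_v$ be the number of entries of $\mu$ equal to $\mu_n+v$. Set
$$k_h=N_h+N_{h+1}+\cdots+N_D,\qquad s_h=N_{h-1}+N_{h-1-p}+N_{h-1-2p}+\cdots,$$
and
\begin{equation}\label{theta}
\theta(\mu)=\prod_{h=1}^{D}\binom{k_h+s_h}{k_h}.
\end{equation}
Finally, set $e_v=N_v$ for $0\leq v<p$ and $e_v=N_v-N_{v-p+1}$ for $v\geq p$.

\begin{theo}\label{t1}
$(1)$ If $\mu_i-\mu_{i+1}<p$ for all $i$ then $\dim\Phi_\mu\leq\theta(\mu)\,|G|_p$.

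\med
$(2)$ For every $D\geq1$ and $\delta>0$ there is a constant $\gamma=\gamma(D,\delta)>0$ with the following property. If $\mu$ has width $D$, $q>D+1$, and $e_v\geq\delta n$ for $v=0\ld D$, then
$$\gamma\,\theta(\mu)\,|G|_p\leq\dim\Phi_\mu\leq\theta(\mu)\,|G|_p.$$
\end{theo}

The constant $\gamma$ does not depend on $n$, $p$ or $q$. The $e_v$ are independent linear forms in $N_0\ld N_D$. So, for small $\delta$, part (2) applies to a positive proportion of the weights of width $D$ as $n\to\infty$. Ballard's bound for $c_{\Phi_\mu}$ is at most $n!/(N_0!\cdots N_D!)$. This number equals $\theta(\mu)$ if $D\leq p$. If $D>p$ then, for the weights in (2), it is smaller than $\theta(\mu)$ by a factor exponential in $n$.

For $SL(n,q)$ Ballard's bound gives nothing if every coefficient of the highest weight is $0$ or $q-1$. The same holds for $SU(n,q)$ if, in addition, the weight is symmetric, see \cite[Section 5]{Z}. Our second theorem deals with weights of this shape. Let $n_0\geq\cdots\geq n_{m-1}>0$ be a partition of $n$, and set
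$$b=n_1+2n_2+\cdots+(m-1)n_{m-1}.$$
This is the dimension of the variety of complete flags fixed by a unipotent element with Jordan blocks of sizes $n_0\ld n_{m-1}$.

\begin{theo}\label{t2}
Let $\Phi$ be the PIM whose socle has highest weight $(q-1)\sum_i\om_i$, where $i$ runs over the nodes other than $n_0,\,n_0+n_1\ld n_0+\cdots+n_{m-2}$. Set
$$\varepsilon=\frac{p+1}{m}+6\Big(\frac{pm^2}{n}\Big)^{1/3}+\frac{\log4}{\log q}.$$
Then $q^{\,b-\varepsilon mn}\leq c_\Phi\leq q^{\,b+mn/\log p}$. If all the parts are equal and $m\geq p$ then $c_\Phi\leq q^{\,b+2pn}$.

In particular, suppose that all the parts are equal, so $b=n(m-1)/2$, and that $q$, $m/p$ and $n/(pm^2)$ tend to infinity. Then
$$\dim\Phi=|G|_p\cdot q^{(1+o(1))\,b}.$$
\end{theo}

The prime $p$ may stay fixed in the last statement.

\begin{corol}\label{c1}
Under the assumptions of the last statement of Theorem $\ref{t2}$, let $\varphi$ be the Brauer character of the socle of $\Phi$. Then the largest decomposition number $d_{\chi\varphi}$, $\chi\in{\rm Irr}\,G$, is $q^{(1+o(1))b}$, and the Cartan invariant $c_{\varphi\varphi}$ is $q^{(2+o(1))b}$.
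\end{corol}

These results do not cover all weights, nor the other Lie types. In particular, the projective cover of the trivial module corresponds to $m=n$ in Theorem \ref{t2}, where our lower bound is empty.

\med
{\bf Notation}. Logarithms are natural unless a base is shown. We set $\GC=GL(n,F)$. Its natural module is $V$, its diagonal torus is $T$, and its first Frobenius kernel is $\GC_1$. Weights are elements of $\ZZ^n$, and $\leq$ is the dominance order. The width of a weight is the difference between its largest and smallest entries. A weight is {\it restricted} if $0\leq\mu_i-\mu_{i+1}<p$ for all $i$. We set $\rho=(n-1\ld1,0)$ and $\one=(1\ld1)$, and $w_0$ reverses the order of the entries.

The simple $\GC$-module with highest weight $\lambda$ is $L(\lambda)$, and $St=L((p-1)\rho)$. The $j$-th Frobenius twist of $M$ is $M^{[j]}$. Formal characters are Laurent polynomials in $x_1\ld x_n$. We write $t_i=x_i^p$ and $\overline{\psi}=\psi(x_1^{-1}\ld x_n^{-1})$. Composition multiplicities $[M:L]$ are taken over $\GC_1T$. Our reference for these modules is \cite{Ja}.

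\section{The methods and main results}

\subsection{The Frobenius kernel}
For a restricted weight $\mu$ set $L_\mu=L((p-1)\rho+w_0\mu)$. Let $Q_\mu$ be the projective cover of $L_\mu$ over $\GC_1T$, and set
$$d(\mu)=\dim Q_\mu/\dim St.$$
Most of the work concerns the numbers $d(\mu)$. They are compared with the $c_\Phi$ in Section 4. There we also show that $d(\mu)\leq\theta(\mu)$, by tensoring $St$ with exterior powers of $V$ and projecting to a linkage class after each step. This is the usual construction with translation functors (compare \cite{BK}). The difficulty is to show that the resulting module is not much larger than its summand $Q_\mu$.

\subsection{Modules as polynomials}
By reciprocity, $d(\mu)$ is the total multiplicity of $L_\mu$ in the baby Verma modules. We bound it from below without knowing the character of $L_\mu$. In Section 3 we attach to every $\GC_1T$-module a homogeneous polynomial of degree $n$ in variables $a_y$, $y\in\ZZ$. Parabolic induction becomes multiplication, and the multiplicity of $L_\mu$ becomes a linear form. Baby Verma modules give monomials and one-dimensional modules give determinants. So a determinantal identity with positive coefficients yields an inequality between multiplicities.

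\subsection{Counting paths}
We apply such identities many times in succession, and count the ways of arriving at a module known to contain $L_\mu$. In Section 5 the determinants are minors of a generalized Hurwitz matrix, and we count lattice paths that stay in an orthant. A positive proportion of all paths do so, which gives Theorem \ref{t1}. The weights of Theorem \ref{t2} lie on the boundary of that orthant. For them we use, in Section 6, a periodic form of Jacobi's identity for Wronskians.

\med
Some of this combinatorics is known in other settings. The inequalities $e_v\geq0$ are of the kind introduced by Lusztig \cite{Lu} in the study of tight monomials. For the relation between such cones and products of minors in finite type see \cite{CMM}. The minors in Lemma \ref{lgv} are essentially the special minors of \cite{GS,HKK}, and that lemma is a version of the Chamber Ansatz of \cite{BFZ}. We prove directly what we need of this.

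\section{Preliminaries}

The simple $\GC_1T$-modules are the $L_\mu\otimes p\om$, with $\mu$ restricted and $\om\in\ZZ^n$. The only coincidences come from $L_{\mu+p\one}=L_\mu\otimes p\one$. Let $Z(\eta)$ be the baby Verma module with highest weight $(p-1)\rho+\eta$. For a $\GC_1T$-module $M$ set
$$\{M\}=\frac{\ch M}{\ch St},\qquad\mbox{where}\qquad \ch St=\prod_{i<j}\frac{t_i-t_j}{x_i-x_j}.$$
Then $\{Z(\eta)\}=x^\eta$. Following \cite{So1}, we call $\psi_\mu=\{Q_\mu\}$ a Steinberg quotient. The next lemma is standard, see \cite[II.11.4--11.7]{Ja} or \cite[\S\S 1.3, 3.1]{So1}.

\begin{lemma}\label{rec}
We have $\psi_\mu=\sum_\eta[Z(\eta):L_\mu]\,x^\eta$. This is a symmetric Laurent polynomial. It contains $x^\mu$ with coefficient $1$, and all its exponents are $\leq\mu$.
\end{lemma}

So the exponents of $\psi_\mu$ lie in the convex hull of the permutations of $\mu$, and $d(\mu)=\psi_\mu(1\ld1)$.

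Let $\pi:\QQ(x_1\ld x_n)\to\QQ(t_1\ld t_n)$ be the $\QQ(t_1\ld t_n)$-linear mapping which fixes $1$ and kills $x^\eta$ for every $\eta\notin p\ZZ^n$.

\begin{lemma}\label{dual}
For every $\GC_1T$-module $M$ we have
$$\pi\big(\{M\}\,\overline{\psi}_\mu\big)=\sum_\om\,[M:L_\mu\otimes p\om]\,t^\om.$$
\end{lemma}

Proof. For $M=Z(\eta)$ this follows from Lemma \ref{rec}. Both sides depend additively on $\ch M$, and both are multiplied by $t^\om$ when $M$ is replaced by $M\otimes p\om$. So it suffices to prove the formula for the virtual character
$$\prod_{i<j}(t_i-t_j)\cdot\ch M=\ch St\cdot\prod_{i<j}(x_i-x_j)\cdot\ch M.$$
This is an integral combination of the characters $\ch Z(\eta)$. \hfill $\Box$

\med
We consider all ranks together. Let $n=u_1+\cdots+u_r$, and let $M_i$ be a module for the group $\GC_1T$ attached to $GL(u_i,F)$. Twist $M_i$ by $\det^{(p-1)(u_{i+1}+\cdots+u_r)}$, form the outer tensor product, and induce it parabolically to $\GC_1T$. We denote the result by $M_1\circ\cdots\circ M_r$. Induction multiplies the character by the product of the factors $1+x_j/x_i+\cdots+(x_j/x_i)^{p-1}$, over the pairs $i<j$ in different blocks. Hence
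\begin{equation}\label{mult}
\{M_1\circ\cdots\circ M_r\}=\{M_1\}\cdots\{M_r\},
\end{equation}
where the factors are written in disjoint sets of variables.

\begin{lemma}\label{union}
Let $\mu$ and $\mu^1\ld\mu^r$ be restricted weights such that the concatenation $\eta=(\mu^1\ld\mu^r)$ is a permutation of $\mu$. Then $[L_{\mu^1}\circ\cdots\circ L_{\mu^r}:L_\mu]\geq1$.
\end{lemma}

Proof. Let $\HC$ be the Levi subgroup in question. Let $\ka=(\ka^1\ld\ka^r)$ run over representatives of the restricted weights of $\HC$ modulo $p$ times the characters of $\HC$. We choose these so that $\eta$ is one of them. Set $I_\ka=L_{\ka^1}\circ\cdots\circ L_{\ka^r}$ and $\psi_\ka=\psi_{\ka^1}\cdots\psi_{\ka^r}$. By (\ref{mult}), a baby Verma module for $\GC$ has the character of a product of baby Verma modules for the blocks. Decomposing the latter and using Lemma \ref{rec}, we get
$$\psi_\mu=\sum_\ka\psi_\ka\,g_\ka,\qquad g_\ka=\sum_\om\,[I_\ka\otimes p\om:L_\mu]\,t^\om.$$
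All coefficients here are non-negative. By Lemma \ref{dual}, $\overline{g}_\ka=\pi(\{I_\ka\}\overline{\psi}_\mu)$, so $g_\ka$ is invariant under the Weyl group of $\HC$.

The monomial $x^\eta$ occurs in some $\psi_\ka g_\ka$. So there is an $\HC$-dominant $\om$ occurring in $g_\ka$ such that $\eta\leq\ka+p\om$ in the dominance order of $\HC$. As $x^{\ka+p\om}$ occurs in $\psi_\mu$, the Euclidean length of $\ka+p\om$ is at most that of $\eta$. Both weights are $\HC$-dominant, so they are equal. Since $\eta$ is restricted for $\HC$, the weight $\om$ is a character of $\HC$. Therefore $\ka=\eta$ and $\om=0$, as required. \hfill $\Box$

\med
Fix a finite interval $J\subset\ZZ$. Let $a_y$ ($y\in J$) be independent variables, and set $a_y=0$ for $y\notin J$. For a $\GC_1T$-module $M$ define
$${\mathcal F}_M=\pi\Big(\{M\}\prod_{i=1}^n\sum_ya_yx_i^{-y}\Big).$$
This is homogeneous of degree $n$ in the $a_y$. It is also a Laurent polynomial in the $t_i$. Indeed, it suffices to check this for $M=L_\ka$, and then ${\mathcal F}_M\prod_{i<j}(t_i-t_j)$ is an alternating Laurent polynomial. We denote by $\lan M\ran_0$ the constant term of ${\mathcal F}_M$ with respect to the $t_i$, and by $\lan M\ran_1$ its value at $t_1=\cdots=t_n=1$.

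Let $\mu\in\ZZ^n$ be a restricted weight with entries in $J$. Define a linear form $\Lambda_\mu$ on the homogeneous polynomials of degree $n$ by
$$\Lambda_\mu(a_{\eta_1}\cdots a_{\eta_n})=[Z(\eta):L_\mu].$$
This is well defined by Lemma \ref{rec}. Set $S=\sum_ya_y$.

\begin{propo}\label{model}
$(1)$ $\lan M_1\circ\cdots\circ M_r\ran_i=\lan M_1\ran_i\cdots\lan M_r\ran_i$ for $i=0,1$.

\med
$(2)$ $\Lambda_\mu(\lan M\ran_0)=[M:L_\mu]$ and $\Lambda_\mu(\lan M\ran_1)=\sum_\om[M:L_\mu\otimes p\om]$.

\med
$(3)$ $\lan Z(\eta)\ran_0=a_{\eta_1}\cdots a_{\eta_n}$ and $\Lambda_\mu(S^n)=d(\mu)$.
\end{propo}

Proof. (1) follows from (\ref{mult}). The form $\Lambda_\mu$ sends $\prod_i\sum_ya_yx_i^{-y}$ to $\overline{\psi}_\mu$, so (2) follows from Lemma \ref{dual}. (3) is immediate from the definitions. \hfill $\Box$

\med
Let $E_u(y)$ be the one-dimensional module $\det^y$ of $GL(u,F)$. Then
\begin{equation}\label{det}
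E_u(y)=L_\ka,\qquad \ka=\big(y,\ y-(p-1)\ld y-(u-1)(p-1)\big).
\end{equation}
In particular, $E_u(y)$ is a composition factor of $Z(\ka)$. Set $\phi_y(t)=\sum_ka_{y-pk}t^k$, so that $\phi_{y+p}=t\phi_y$. As $\{E_u(y)\}=\det(x_i^{y+j})/\det(t_i^j)$, we have
\begin{equation}\label{fe}
{\mathcal F}_{E_u(y)}=\frac{\det\big(\phi_{y+j}(t_i)\big)}{\det\big(t_i^{\,j}\big)}\qquad(1\leq i\leq u,\ \ 0\leq j<u).
\end{equation}

\section{Upper bounds and passage to the finite groups}

\begin{propo}\label{up}
Let $\mu$ be restricted. There is a $\GC$-module $Y_\mu$ of dimension $\theta(\mu)\dim St$ and highest weight $(p-1)\rho+\mu$ with the following properties.

\med
$(1)$ Up to a power of $\det$, it is a direct summand of $St\otimes\bigotimes_{h=1}^D\bigwedge^{k_h}V$.

\med
$(2)$ It has $Q_\mu$ as a direct summand over $\GC_1T$, and $L_\mu$ as a quotient over $\GC$.

\med
\noindent In particular, $d(\mu)\leq\theta(\mu)$.
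\end{propo}

Proof. We can assume that $\mu_n=0$. Let $\mu^{(h)}$ be the weight with entries $\min(\mu_i,h)$. Set $Y^0=St$, and let $Y^h$ be the component of $Y^{h-1}\otimes\bigwedge^{k_h}V$ in the linkage class of its highest weight $(p-1)\rho+\mu^{(h)}$. Set $Y_\mu=Y^D$.

If $\sum c_\eta x^\eta$ is symmetric then, by Brauer's formula, its product with $\ch St$ is $\sum c_\eta\chi((p-1)\rho+\eta)$, where $\chi$ denotes a Weyl character. Also $(p-1)\rho+\eta+\rho\equiv\eta\pmod p$. So $\{Y^h\}$ consists of those terms $x^\eta$ of $\{Y^{h-1}\}\ch\bigwedge^{k_h}V$ for which the residues of the entries of $\eta$ agree, up to order, with those of $\mu^{(h)}$.

Take an exponent of $\{Y^{h-1}\}$ and add $1$ to $k_h$ of its entries, of which $r_c$ have residue $c$. The number of entries with residue $c$ changes by $r_{c-1}-r_c$. These changes and the sum $\sum_c r_c=k_h$ determine the $r_c$. So the new term survives exactly when all the chosen entries have residue $h-1$. There are $k_h+s_h$ entries with this residue. Hence $\dim Y^h=\binom{k_h+s_h}{k_h}\dim Y^{h-1}$, which gives the dimension.

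As $St$ is projective over $\GC_1T$, the module $Y_\mu$ is a direct sum of modules $Q_\ka\otimes p\om$. Here always $\ka+p\om\leq\mu$, with equality for one summand. That summand is $Q_\mu$. Therefore the $\GC$-module $\Hom_{\GC_1}(Y_\mu,L_\mu)$ is non-zero, and its weights have the shape $-p\om$ with $\om\leq0$. The set of these weights is stable under permutations, so all of them are zero. Thus $\GC$ acts trivially on this module, and (2) follows. \hfill $\Box$

\med
Part (2) of the next proposition is a special case of the comparison of PIM's due to Chastkofsky and Jantzen, see \cite[Ch. 10]{Hub}. We include a short proof.

\begin{propo}\label{fin}
Let $\mu=\sum_{j=0}^{f-1}p^j\mu^j$, where the $\mu^j$ are restricted with last entry $0$. Let $D$ be the width of $\mu$, and let $\zeta$ be the ordinary character of $\Phi=\Phi_\mu$. Set $d=\prod_jd(\mu^j)$ and $\theta=\prod_j\theta(\mu^j)$.

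\med
$(1)$ $c_\Phi\leq\theta$ and $(\zeta,\zeta)\leq\theta^2$.

\med
$(2)$ If $D<q-1$ then $c_\Phi=d$.

\med
$(3)$ In all cases $c_\Phi\geq q^{-n}4^{-nr}d$, where $r=\lceil D/q\rceil$.
\end{propo}

Proof. By Steinberg's theorems, the socle of $\Phi$ is the restriction to $G$ of $L=\bigotimes_jL_{\mu^j}^{[j]}$. The Steinberg module of $G$, which is simple and projective, is the restriction of $St_f=\bigotimes_jSt^{[j]}$.

\med
(1) By Proposition \ref{up}, the module $Y=\bigotimes_jY_{\mu^j}^{[j]}$ is projective over $G$ and maps onto $L$. So $\Phi$ is a direct summand of $Y|_G$, and $c_\Phi\leq\theta$. The quotient $\ch Y/\ch St_f$ is a sum of $\theta$ monomials. Hence, at every element of $G$, the ordinary character of $Y|_G$ is at most $\theta$ times the Steinberg character in absolute value. This gives the second inequality.

\med
(2) Here all characters are restricted to $SL(n,F)$. Let $\alpha,\beta$ be restricted weights with last entry $0$. For $0\leq c<p$ apply Lemma \ref{dual} first to the virtual character $\overline{\psi}_\alpha\ch L_\beta$ and the weight $c\one$, and then to $L_\beta$ and the weight $\alpha+c\one$. The two left hand sides coincide. It follows that, when $\overline{\psi}_\alpha\ch L_\beta$ is expanded in simple characters, the terms of shape $St\otimes M^{[1]}$ add up to $\delta_{\alpha\beta}\,St$.

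Set $\Psi=\prod_j\psi_{\mu^j}(x_1^{p^j}\ld x_n^{p^j})$, and let $L'$ be a simple module with $q$-restricted highest weight. By the above and the tensor product theorem, the coefficient of $St_f$ in $\overline{\Psi}\ch L'$ is $1$ if $L'=L$, and is $0$ otherwise.

We claim that no other simple constituent of $\overline{\Psi}\ch L'$ contains the Steinberg module of $G$. Write its highest weight as $\alpha+q\beta$ with $\alpha$ $q$-restricted; we can assume that $\beta$ has non-zero width. The width of $\alpha+q\beta$ is at most $(q-1)(n-1)+D<(q-1)n$. On $G$ the constituent coincides with $L(\alpha)\otimes L(\beta)$ or with $L(\alpha)\otimes L(\beta)^*$. The weights of these modules have width less than $(q-1)(n-1)$, which is the width of the Steinberg weight. Repeating this replacement never increases the width, so the claim follows.

Thus the class function $St_f\cdot\Psi$ on $G$ has the same inner products with the irreducible Brauer characters as $\zeta$. Both vanish on the $p$-singular elements, so they are equal. Hence $c_\Phi=d$.

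\med
(3) Let $A$ be the quotient of the symmetric algebra of $V$ by the ideal generated by the $p$-th powers of vectors. Its weights represent every class of $\ZZ^n/p\ZZ^n$ exactly once. Let $R$ be a $\GC$-module and $\ka$ a restricted weight. By Lemma \ref{dual},
$$\sum_\om\,[R\otimes St\otimes A:L_\ka\otimes p\om]=d(\ka)\dim R.$$
So there is a $\GC$-module $R'$ of dimension $d(\ka)\dim R$ such that the composition factors of $R\otimes St\otimes A$ include those of $L_\ka\otimes R'^{[1]}$, with multiplicities.

Set $A_f=\bigotimes_jA^{[j]}$. Applying this $f$ times, we find a $\GC$-module $R$ of dimension $d$ such that the composition factors of $St_f\otimes A_f$ include those of $L\otimes R^{[f]}$. The weights of $St_f\otimes A_f$ have width at most $(q-1)n$, and the highest weight of $L$ has width $(q-1)(n-1)-D$. Hence the dominant weights of $R$ have width at most $r$.

It follows that, over $SL(n,F)$, every composition factor of $R$ is one of $B=(\bigwedge V)^{\otimes r}$. As $\dim B=2^{nr}$, the module $R$ has at least $2^{-nr}d$ composition factors, and $R\otimes B^*$ has at least as many trivial ones. Set $M=A_f\otimes B^{*[f]}$. Then
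$$2^{-nr}d\leq\dim\Hom_G(\Phi,St_f\otimes M)=\dim\Hom_G(\Phi\otimes M^*,St_f)\leq c_\Phi\dim M.$$
As $\dim M=q^n2^{nr}$, the result follows. \hfill $\Box$

\section{The product formula}

In this section $J=\{0\ld D\}$ with $D\geq1$. For $1\leq v\leq D$ let $u$ be the largest integer such that $y=v+(u-1)(p-1)\leq D$, and set $M_v=E_u(y)$. Set also $M_0=E_1(0)$. By (\ref{det}), $M_v=L_{\ka(v)}$, where $\ka(0)=(0)$ and $\ka(v)=(y\ld v+p-1,v)$ for $v\geq1$. Define
$$\tau_v=\lan M_v\ran_0,\qquad \tau^e=\tau_0^{e_0}\cdots\tau_D^{e_D}\quad(e\in\ZZ^{D+1}).$$

For a weight $\ka$ of any length with entries in $J$, let $k_h$ be the number of its entries which are at least $h$, where $0\leq h\leq D$. The formulas $N_v=k_v-k_{v+1}$ (with $k_{D+1}=0$) and those for $e_v$ in the Introduction define an automorphism $k\mapsto e$ of $\ZZ^{D+1}$. We write $e(\ka)$ for the vector so obtained. The vectors $e(\ka(v))$ form the standard basis of $\ZZ^{D+1}$.

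Consider a walker on $\ZZ$. At each time $h=1\ld D$ he either stays put or steps from his position $w$ to $w+1$. A step is allowed only if $w+1\equiv h\pmod p$. A {\it walk} is such a motion starting at $0$; we identify it with the set $\si\subseteq\{1\ld D\}$ of times at which a step is made. Let $\xi_0\ld\xi_D$ be independent variables, and substitute
\begin{equation}\label{sub}
a_y\ \mapsto\ \xi_0\sum_{|\si|=y}\ \prod_{h\in\si}\xi_h,
\end{equation}
where $\si$ runs over the walks.

\begin{lemma}\label{lgv}
The substitution $(\ref{sub})$ sends $\tau_v$ to $\prod_h\xi_h^{k_h}$, where the $k_h$ are computed for $\ka(v)$.
\end{lemma}

Proof. This is clear for $\tau_0=a_0$. Let $v\geq1$. As $y+p>D$, the functions $\phi_{y+j}$ with $j\geq0$ are polynomials in $t$. So (\ref{fe}) is a polynomial in the $t_i$, and its constant term is
$$\tau_v=\det(a_{y+j-pi})_{0\leq i,j<u}.$$
After the substitution, the $(i,j)$-entry is $\xi_0$ times the generating function of the motions from $pi$ to $y+j$. Two walkers cannot change their order without meeting. So, by the Lindstr\"om--Gessel--Viennot lemma \cite{GV}, the determinant is $\xi_0^u$ times the generating function of the families of $u$ walkers who never meet, the $i$-th one going from $pi$ to $y+i$. The $i$-th walker makes $y-(p-1)i$ steps. Call him {\it prompt} if he makes them at the times $1,2,3,\ldots$ The family of prompt walkers is admissible and gives the required monomial. We show that there is no other.

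If the $l$-th step of a walker is not made at time $l$, then it is made at time $l+p$ or later. As $y+p>D$, walker $0$ is prompt. Suppose that walker $i-1$ is prompt, and that the $l$-th step is the first late step of walker $i$. At time $l+p-1$ walker $i$ is still at $pi+l-1$. Walker $i-1$ makes $y-(p-1)(i-1)\geq l+p-1$ steps. So at that time he is at $p(i-1)+l+p-1$, which is the same point. This is a contradiction. \hfill $\Box$

\med
By Lemma \ref{lgv}, each $\xi_h$ is a Laurent monomial in the images of the $\tau_v$. So the images of $a_0\ld a_D$ generate a field of transcendence degree $D+1$, and the substitution is injective. For a walk $\si$ let $e(\si)$ be the image of the indicator vector of $\{0\}\cup\si$ under $k\mapsto e$. All entries of $e(\si)$ lie between $-2$ and $2$. We obtain the following identity in $\QQ(a_0\ld a_D)$:
\begin{equation}\label{pieri}
S=\sum_\si\tau^{e(\si)}.
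\end{equation}

\begin{lemma}\label{count}
Let $\ka$ be a dominant weight of length $l$ with first entry $D$ and last entry $0$. The number of sequences of walks $(\si_1\ld\si_l)$ with $\sum_ie(\si_i)=e(\ka)$ equals $\theta(\ka)$.
\end{lemma}

Proof. The condition says that exactly $k_h$ of the $l$ walkers step at time $h$, for every $h$. By induction, after time $h-1$ their positions agree modulo $p$, up to order, with the numbers $\min(\ka_i,h-1)$. So $k_h+s_h$ walkers are allowed to step at time $h$, and any $k_h$ of them can be chosen. \hfill $\Box$

\begin{theo}\label{cone}
For every $D\geq1$ and $\delta>0$ there is $\gamma>0$, depending only on $D$ and $\delta$, with the following property. Let $\mu\in\ZZ^n$ be a dominant weight of width $D$ with $e_v\geq\delta n$ for $v=0\ld D$. Then $\mu$ is restricted and $d(\mu)\geq\gamma\,\theta(\mu)$.
\end{theo}

Proof. As $N_v\geq e_v>0$ for $0\leq v\leq D$, the weight $\mu$ is restricted. We can assume that $\mu_n=0$. For a vector $e$ with non-negative entries and $\deg\tau^e\leq n$ set
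$$B(e)=\Lambda_\mu\big(\tau^eS^{\,n-\deg\tau^e}\big).$$
This function has the following properties.

\med
(a) $0\leq B(e)\leq d(\mu)$. Indeed, by Proposition \ref{model}, $\tau^e=\lan M\ran_0$, where $M$ is a $\circ$-product of modules $M_v$. Every monomial in the $a_y$ comes from a baby Verma module. So $B(e)$ is a sum of multiplicities. Each $M_v$ is a composition factor of $Z(\ka(v))$, so the value does not decrease if $\tau^e$ is replaced by the corresponding monomial in the $a_y$. It is then at most $\Lambda_\mu(S^n)=d(\mu)$.

\med
(b) $B(e(\mu))\geq1$. Indeed, the entries of $\mu$ are obtained by taking $e_v$ copies of $\ka(v)$ for each $v$, so Lemma \ref{union} applies.

\med
(c) If all entries of $e$ are at least $2$ and $\deg\tau^e<n$, then $B(e)=\sum_\si B(e+e(\si))$. This follows from (\ref{pieri}).

\med
Choose an integer $K\geq2$, depending only on $D$ and $\delta$, such that
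$$32(D+1)\,\delta^{-2}\exp\big(-(K-2)\delta/8\big)\leq1/2.$$
If $\delta n<2K$ then $\theta(\mu)\leq2^{Dn}$ is bounded in terms of $D$ and $\delta$, and there is nothing to prove. So let $\delta n\geq2K$. Let $\ka$ be the dominant weight with $e(\ka)=e(\mu)-K\one$, and let $l$ be its length. Every entry of $e(\ka)$ is at least $\delta n/2$, and $\ka$ is obtained from $\mu$ by deleting $n-l\leq K(D+1)^2$ entries.

Let $\Sigma$ be the set of sequences counted in Lemma \ref{count}, so $|\Sigma|=\theta(\ka)$. Call a sequence {\it good} if, for every $j$, all entries of $K\one+e(\si_1)+\cdots+e(\si_j)$ are at least $2$. Start with $B(K\one)$ and apply (c) $l$ times, each time discarding the terms in which some entry is less than $2$. By (a) and (b), we find that $d(\mu)$ is at least the number of good sequences.

The set $\Sigma$ is stable under permuting the terms of a sequence. Take a sequence in $\Sigma$, permute it at random, and fix $v$. The numbers $e(\si_i)_v$ are then drawn without replacement from a population in $[-2,2]$ with mean at least $\delta/2$. Hoeffding's inequality \cite[Theorems 2 and 4]{Ho} states that the sum of $j$ such numbers falls short of its expectation by $z\geq0$ or more with probability at most $\exp(-z^2/(8j))$. So the probability that the sum of the first $j$ of them is less than $2-K$ is at most
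$$\exp\Big(-\frac{(K-2+j\delta/2)^2}{8j}\Big)\leq\exp\Big(-\frac{(K-2)\delta}{8}-\frac{j\delta^2}{32}\Big).$$
By the choice of $K$, the sum of these bounds over all $j\geq1$ and all $v$ is at most $1/2$. Therefore $d(\mu)\geq\theta(\ka)/2$.

Finally, restore the deleted entries one at a time. At each step, in each factor of (\ref{theta}), at most one of $k_h,s_h$ increases by $1$. Both are at least $\delta n/2$, so the factor is multiplied by at most $2/\delta$. Hence $\theta(\mu)\leq(2/\delta)^{KD(D+1)^2}\theta(\ka)$, which completes the proof. \hfill $\Box$

\section{Weights with coefficients $0$ and $p-1$}

Let $n_0\geq\cdots\geq n_{m-1}$ and $b$ be as in Theorem \ref{t2}, and set $n_j=0$ for $j\geq m$. In this section $\mu$ is the restricted weight with $n_j$ entries equal to $-(p-1)j$ for each $j$. We refer to these as the entries of {\it level} $j$. We take for $J$ an interval containing $-(p-1)m$ and $p$.

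Set $\Delta_u(i)=\lan E_u(i)\ran_1$ and $\Delta_0(i)=1$. By (\ref{fe}), $\Delta_u(i)$ is the value at $t=1$ of the normalized Wronskian
$$W_u(i)=\det\big(\phi_{i+j}^{(r)}(t)/r!\big)_{0\leq r,j<u}.$$
As $\phi_{y+p}=t\phi_y$, we have $W_u(i+p)=t^uW_u(i)$. So $\Delta_u(i)$ depends only on $i$ modulo $p$. It is non-zero for $u\leq m$, by (\ref{det}) and Proposition \ref{model}(2).

Since $i\equiv-(p-1)i\pmod p$, it follows from (\ref{det}) that $\Delta_u(i)=\lan L_\ka\ran_1$, where $\ka$ has one entry of each of the levels $i\ld i+u-1$. We say that $\Delta_u(i)$ {\it occupies} these levels.

\begin{lemma}\label{toda}
For $1\leq u\leq m$ we have
$$\sum_{i=0}^{p-1}\frac{\Delta_{u+1}(i)\,\Delta_{u-1}(i+1)}{\Delta_u(i)\,\Delta_u(i+1)}=1.$$
\end{lemma}

Proof. With our normalization, Jacobi's identity for Wronskians reads
$$W_u(i)\,W_u(i+1)'-W_u(i)'\,W_u(i+1)=u\,W_{u+1}(i)\,W_{u-1}(i+1).$$
Divide by $W_u(i)W_u(i+1)$ and sum over $i$. The left hand side telescopes to the logarithmic derivative of $W_u(p)/W_u(0)=t^u$, which is $u/t$. Now put $t=1$. \hfill $\Box$

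\med
We write $g\succeq g'$ if $g-g'=\lan M\ran_1$ for some module $M$. By Proposition \ref{model}, this relation is preserved under multiplication by any $\Delta_u(i)$, and in degree $n$ it implies $\Lambda_\mu(g)\geq\Lambda_\mu(g')$. Set
$$P_u=\prod_{i=0}^{p-1}\Delta_u(i).$$
As $L_\ka$ is a composition factor of $Z(\ka)$, we have $\Delta_1(i)\cdots\Delta_1(i+u-1)\succeq\Delta_u(i)$. Hence
\begin{equation}\label{pu}
P_1^u\succeq P_u.
\end{equation}
The next lemma shows that, in the presence of a fixed extra factor, a power of this relation holds with a very large multiplicity.

\begin{lemma}\label{fire}
Let $K\geq1$ and $1\leq u\leq w\leq m$. Set $\Omega=(pK)!/(K!)^p$ and $C=(P_1\cdots P_w)^{K+1}$. Then:

\med
$(1)$ $P_u^{2K+1}\succeq\Omega\,P_u\,(P_{u-1}P_{u+1})^K$.

\med
$(2)$ $C\,P_1^{Ku}\succeq\Omega^{u(u-1)/2}\,C\,P_u^K$.
\end{lemma}

Proof. (1) Let $R_0\ld R_{p-1}$ be the summands in Lemma \ref{toda}. Let $R=\prod R_i^{r_i}$ with $0\leq r_i\leq K$. Both $P_u^{2K}R$ and $P_uR_i$ are products of $\Delta$'s with non-negative exponents. Therefore
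$$P_u^{2K+1}R=\sum_iP_u^{2K+1}RR_i\ \succeq\sum_{i:\,r_i<K}P_u^{2K+1}RR_i.$$
Start with $R=1$ and apply this $pK$ times. We arrive in $\Omega$ ways at
$$R=(R_0\cdots R_{p-1})^K=(P_{u-1}P_{u+1}/P_u^2)^K.$$

(2) For $1\leq j\leq w$ set $C_j=C\,(P_j/P_{j-1})^K$. This is $P_j^{2K+1}$ times a product of other $P$'s. So $C_j\succeq\Omega\,C_{j+1}$ for $j<w$, by (1). Hence $C_1\succeq\Omega^jC_{j+1}$, and multiplying by $P_j^K$ we get
$$C\,P_1^KP_j^K\succeq\Omega^j\,C\,P_{j+1}^K.$$
Now use induction on $u$. \hfill $\Box$

\begin{propo}\label{low}
Set $\delta=pm^2/n$. Then $\log_pd(\mu)\geq b-pn-6\delta^{1/3}mn$.
\end{propo}

Proof. As the $n_j$ are non-increasing, $b\leq mn/2$. So we can assume that $\delta\leq1$. Set $K=\lceil\delta^{-1/2}\rceil$. For $u\geq1$ set
$$A_u=\max\Big(0,\Big\lfloor\frac{n_{u+p-2}-p(K+1)m}{pK}\Big\rfloor\Big),\qquad \alpha_u=A_u-A_{u+1}\geq0.$$
Let $z=\sum_u(u-1)A_u=\sum_u\alpha_u\,u(u-1)/2$. We first show that
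\begin{equation}\label{omz}
d(\mu)\geq\Omega^z.
\end{equation}

This is trivial if $A_1=0$. Otherwise let $w$ be the largest index with $A_w>0$. Then $w\leq m$. Let $C$ be as in Lemma \ref{fire}, and set $H=C\prod_uP_u^{K\alpha_u}$. We view $H$ as a product of factors $\Delta_u(i)$ with $0\leq i<p$.

Level $j$ is occupied by at most $p$ factors of $P_u$, and by none if $u<j-p+2$. Set $v=\max(1,j-p+2)$. If $v>w$ then no factor of $H$ occupies level $j$. If $v\leq w$ then the number of such factors is at most
$$p(K+1)m+pKA_v\leq n_{v+p-2}\leq n_j.$$
So there is a product $H'$ of factors $\Delta_1(j)$ such that $HH'$ occupies each level $j$ exactly $n_j$ times. By Lemma \ref{union}, $\Lambda_\mu(HH')\geq1$.

By (\ref{pu}) and Lemma \ref{fire}(2), for a suitable exponent $r$ we have
$$P_1^rH'\succeq C\prod_uP_1^{Ku\alpha_u}\cdot H'\succeq\Omega^zHH'.$$
The left hand side is a product of $n$ factors $\Delta_1(i)=\sum_{y\equiv i}a_y$. Hence $\Lambda_\mu(P_1^rH')\leq\Lambda_\mu(S^n)=d(\mu)$, and (\ref{omz}) follows.

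It remains to estimate $z$ and $\Omega$. We have $n_{u+p-2}-3pKm\leq pKA_u\leq n_{u+p-2}$, so
$$b\geq pKz\geq b-pn-2pKm^3\geq b-pn-4\delta^{1/2}mn.$$
The number $\Omega$ is the largest of at most $\binom{pK+p}{p}$ multinomial coefficients with sum $p^{pK}$. So
$$\log\Omega\geq pK\log p-p\,(1+\log(K+1)).$$
As $1+\log(K+1)\leq2K^{1/3}\leq2K\delta^{1/3}$, we obtain from (\ref{omz}) that
$$\log_pd(\mu)\geq pKz-\frac{2\delta^{1/3}b}{\log p}\geq b-pn-4\delta^{1/2}mn-2\delta^{1/3}mn.$$
This implies the result. \hfill $\Box$

\begin{lemma}\label{est}
We have $\theta(\mu)\leq p^b\exp(mn)$. If $n_0=\cdots=n_{m-1}$ and $m\geq p$ then $\theta(\mu)\leq p^{\,b+2pn}$.
\end{lemma}

Proof. Set $l_j=n_0+\cdots+n_{j-1}$ and $r_{j,c}=n_{j+c}+n_{j+c+p}+\cdots$. Formula (\ref{theta}) becomes
$$\theta(\mu)=\prod_{j=1}^{m-1}\ \prod_{c=0}^{p-2}\binom{l_j+r_{j,c}}{r_{j,c}}.$$
Fix $j$ and set $r=\sum_cr_{j,c}$, so $r\leq n-l_j$. The inner product is at most $\binom{pn}{r}\leq p^rn^r/r!\leq p^{\,n-l_j}\exp(n)$. As $\sum_j(n-l_j)=b$, the first claim follows.

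Suppose that all the parts equal $s$, and set $M=m+p$. Then $l_j=sj$ and $r_{j,c}\leq s(M-j)/p$. Recall that $\log\binom{x+y}{y}\leq h(x,y)$, where
$$h(x,y)=(x+y)\log(x+y)-x\log x-y\log y.$$
The function $h$ is concave, homogeneous of degree $1$, and increasing in $y$. So $h(x,(M-x)/p)$ is concave on $[0,M]$ and vanishes at both ends. Its sum over the integer points is therefore at most its integral, and
$$\log\theta(\mu)\leq(p-1)s\int_0^Mh\Big(x,\frac{M-x}{p}\Big)dx=\frac{sM^2}{2}\log p.$$
Finally, $sM^2/2\leq b+2pn$, since $b=sm(m-1)/2$ and $m\geq p$. \hfill $\Box$

\section{Proofs of the main results}

{\bf Proof of Theorem} \ref{t1}. We can assume that $\mu_n=0$. In both parts $\mu$ is restricted, so Proposition \ref{fin} applies with $\mu^0=\mu$ and $\mu^j=0$ for $j>0$. Note that $d(0)=\theta(0)=1$. So (1) follows from Proposition \ref{fin}(1). In (2) we have $c_{\Phi_\mu}=d(\mu)$ by Proposition \ref{fin}(2), and the lower bound is Theorem \ref{cone}. \hfill $\Box$

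\med
{\bf Proof of Theorem} \ref{t2}. Let $\mu$ be the weight of Section 6, shifted so that its last entry is $0$. The dual of $\Phi$ is the PIM attached to $(1+p+\cdots+p^{f-1})\mu$, a weight of width $(q-1)(m-1)$. By Proposition \ref{fin},
$$q^{-n}4^{-mn}d(\mu)^f\leq c_\Phi\leq\theta(\mu)^f.$$
So the inequalities follow from Proposition \ref{low} and Lemma \ref{est}. Under the assumptions of the last statement we have $\varepsilon\to0$, $b\sim mn/2$ and $pn=o(b)$. \hfill $\Box$

\med
{\bf Proof of Corollary} \ref{c1}. Let $\zeta=\sum_\chi d_{\chi\varphi}\chi$ be the character of $\Phi$, and let $\Gamma$ be a Gelfand--Graev character of $G$. As observed in \cite[Section 3]{Z}, $(\zeta,\Gamma)=c_\Phi$. The character $\Gamma$ is a sum of $|Z(G)|q^{n-1}\leq2q^n$ distinct irreducible characters \cite[Ch. 14]{DM}. So some $d_{\chi\varphi}$ is at least $c_\Phi/(2q^n)=q^{(1+o(1))b}$. On the other hand,
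$$c_{\varphi\varphi}=\sum_\chi d_{\chi\varphi}^2=(\zeta,\zeta)\leq q^{\,2b+4pn}$$
by Proposition \ref{fin}(1) and Lemma \ref{est}. Both claims follow. \hfill $\Box$

\med
The conditions on $q$ were used only in Proposition \ref{fin}, so they are absent from the corresponding results for the algebraic group.

\begin{corol}
Let $\mu$ be restricted. Let $M$ be either $Q_\mu$ or the indecomposable tilting module with highest weight $(p-1)\rho+\mu$. Set $c=\dim M/p^{n(n-1)/2}$.

\med
$(1)$ If $\mu$ is as in Theorem $\ref{cone}$ then $\gamma\,\theta(\mu)\leq c\leq\theta(\mu)$.

\med
$(2)$ If $\mu$ is as in Section $6$, all the parts are equal, and $m/p$ and $n/(pm^2)$ tend to infinity, then $c=p^{(1+o(1))b}$.
\end{corol}

Proof. The modules $St$ and $\bigwedge^kV$ are tilting, and hence so is $Y_\mu$ \cite[II.E]{Ja}. So the indecomposable tilting module in question is a direct summand of $Y_\mu$. As in the proof of Proposition \ref{up}, it has $Q_\mu$ as a direct summand over $\GC_1T$. Thus $d(\mu)\leq c\leq\theta(\mu)$. It remains to apply Theorem \ref{cone}, Proposition \ref{low} and Lemma \ref{est}. \hfill $\Box$

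\end{document}
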